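\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\claim}[1]{\par\medskip\noindent\textbf{Claim #1.}}
\newcommand{\pfclaim}[1]{\par\smallskip\noindent\textit{Proof of Claim #1.}}
\newcommand{\claimqed}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title[Optimal extensions on the curves $y=q(x)$ and $yq(x)=1$]
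{Optimal moment matrix extensions for the truncated moment problem on curves $y=q(x)$ and $yq(x)=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many steps a moment matrix must be extended, as a positive semidefinite matrix, to guarantee a representing measure on the graph of a rational function. On every such curve of degree $D\ge3$ we show that $D-1$ steps suffice. On $yq(x)=1$, $\deg q\ge2$, the optimal number for even degree sequences is exactly $\deg q$. The previous bounds were $\deg q+1$ for monomial $q$, due to Zalar, and in general a bound of Fialkow that grows with the degree of the sequence. On $y=q(x)$ the optimal number is either Zalar's bound $\deg q-1$ or $\deg q-2$, and a polygon inequality for the zeros of nonnegative polynomials decides between the two. The first value holds for all $q$ of degree $3,\ldots,6$ and for some $q$ of every higher degree. The second holds on an explicit class of curves that contains $y=x^\ell$ for all $\ell\ge8$. For odd degree sequences on $y=q(x)$ we lower the bound to $\deg q-2$ for every $q$, which is sharp, and we find the sharp bound on the number of atoms.
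\end{abstract}

\maketitle

\section{Introduction}

Let $\beta=\beta^{(d)}=(\beta_{i,j})_{i,j\in\ZZ_+,\,i+j\le d}$ be a real sequence of degree $d$ and let $K\subseteq\RR^2$ be closed. A \textbf{$K$--representing measure ($K$--rm)} for $\beta$ is a positive Borel measure $\mu$ on $K$ with
\[
\beta_{i,j}=\int_K x^iy^j\,d\mu\qquad(i+j\le d).
\]
Deciding whether one exists is the \textbf{truncated moment problem (TMP)} on $K$.

We write $\RR[x,y]_d$ and $\RR[x]_d$ for the polynomials of degree at most $d$. The \textbf{Riesz functional} $L_\beta$ on $\RR[x,y]_d$ sends $x^iy^j$ to $\beta_{i,j}$. For $d=2k$, the \textbf{moment matrix} $M_k$ is the matrix of the form $(f,g)\mapsto L_\beta(fg)$ in the monomial basis of $\RR[x,y]_k$. A polynomial in its kernel is a \textbf{column relation}. If $M_k$ is positive semidefinite (psd), then $p\in\RR[x,y]_k$ is a column relation exactly when $L_\beta(p^2)=0$.

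Let $K=\cZ(p)$ be the real zero set of $p$ and let $k=\lceil d/2\rceil\ge\deg p$. A sequence with a $K$--rm has a finitely atomic one \cite{Ric57}. It therefore extends to psd moment matrices $M_{k+r}$ with the column relation $p$, for every $r$. We define the \textbf{extension number} $e(K,d)$ as the least $r\in\ZZ_+$ for which the converse holds: every $\beta^{(d)}$ that extends to a psd $M_{k+r}$ with the column relation $p$ has a $K$--rm. This number is invariant under affine changes of coordinates.

Extension properties of this kind were introduced by Curto and Fialkow \cite{CF08}. For $q\in\RR[x]$ of degree $\ell$, Fialkow \cite[Section 6]{Fia11} proved
\begin{align*}
e(K,2k)&\le(2k+1)\ell-k&&\text{on }y=q(x),\\
e(K,2k)&\le(2k+2)(\ell+2)-(k+\ell+1)&&\text{on }yq(x)=1.
\end{align*}
By passing to a univariate problem, Zalar \cite[Theorems 3.1, 3.2, 4.1, 4.2]{Zal22} obtained $e(K,d)\le\ell-1$ on $y=q(x)$, $\ell\ge3$, and $e(K,d)\le\ell+1$ on $yx^\ell=1$, together with bounds on the number of atoms. Nailwal, Zalar and Zobovi\v c \cite{NZZ26} recently determined which curves given by a relation between two monomials have a finite bound. Their table of known cases lists Zalar's two bounds, and Fialkow's bound for $yq(x)=1$ with general $q$. Solutions of a different kind are known for plane cubics \cite{Fia11,BBS24,KZ25} and, in terms of Hankel completions, for the curves $xy=q(x)$ \cite{YZ24}.

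The aim of this paper is to find the optimal bounds. Our first result covers both of Fialkow's families: $e(K,d)\le D-1$ whenever $K$ is the graph of a rational function and has degree $D\ge3$. The second is that
\[
e(K,2k)=\ell\quad\text{on }yq(x)=1,\quad\text{for every }q\text{ of degree }\ell\ge2.
\]
The third is that $e(K,2k)\in\{\ell-2,\ell-1\}$ on $y=q(x)$, with a necessary and sufficient condition for each value. It shows that Zalar's bound is the best one depending only on $\ell$, and that it is optimal for every $q$ when $\ell\le6$. For $\ell\ge8$ it can be lowered on a large class of curves. For example,
\[
e(\{y=x^\ell\},2k)=\ell-1\quad(3\le\ell\le6),\qquad
e(\{y=x^\ell\},2k)=\ell-2\quad(\ell\ge8).
\]
We have not decided which value occurs for $y=x^7$. Finally, for odd degree sequences on $y=q(x)$ we find the best bounds in terms of $k$ and $\ell$, both for the extension number and for the number of atoms.

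\subsection{Reader's guide}
Section \ref{sec:prelim} translates moment matrices into functionals on rational functions of one variable. In Section \ref{sec:graph} we prove the general upper bound (Theorem \ref{thm:graph}) and a Positivstellensatz (Corollary \ref{cor:graph}). Section \ref{sec:poly} treats $y=q(x)$: the extension numbers are in Theorems \ref{thm:even} and \ref{thm:odd}, and the number of atoms is in Theorem \ref{thm:atoms}. Section \ref{sec:recip} treats $yq(x)=1$ (Theorem \ref{thm:recip}).

\section{Preliminaries}\label{sec:prelim}

Throughout, $a,b\in\RR[x]$ are nonzero and coprime, and
\begin{equation}\label{eq:curve}
p=yb(x)-a(x),\qquad D=\deg p=\max\{\deg a,\deg b+1\}\ge3,\qquad K=\cZ(p).
\end{equation}
Thus $K$ is the graph of $a/b$ over $\{x\in\RR\colon b(x)\ne0\}$. The degree of a rational function is the degree of its numerator minus that of its denominator.

\subsection{Functionals on the curve}
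By Gauss's lemma, the substitution $y\mapsto a/b$ has kernel $(p)$. It maps $\RR[x,y]_d$ onto
\[
V_d:=\Span\{x^i(a/b)^j\colon i+j\le d\}\subseteq\RR(x).
\]
We call a linear functional $L$ on $V_{2m+1}$ \textbf{$m$--admissible} if $L(g^2)\ge0$ for all $g\in V_m$ and
\begin{equation}\label{eq:adm}
g\in V_m,\ L(g^2)=0\quad\Longrightarrow\quad L(gh)=0\ \text{ for all }h\in V_{m+1}.
\end{equation}
The next lemma uses standard propagation and separation arguments; compare \cite{CF96,CF08}.

\begin{lemma}\label{lem:transfer}
Let $m\ge D$.
\begin{enumerate}
\item If $M_{m+1}$ is psd and has the column relation $p$, then its Riesz functional induces an $m$--admissible functional on $V_{2m+1}$.
\item Let $d\le 2m$, and let $f\in V_d$ be nonnegative but not a sum of squares of elements of $V_m$. Then there is a psd $M_{m+1}$ with the column relation $p$ whose moments of degree at most $d$ have no $K$--rm.
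\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $L$ be the Riesz functional and let $u$ be a column relation of degree at most $m-1$. Then $L((xu)^2)=L(u\cdot x^2u)=0$, so $xu$ is a column relation, and likewise $yu$. Hence all multiples of $p$ of degree at most $m$ are column relations. A monomial of degree at most $2m+1-D$ is a product of monomials of degrees at most $m-D$ and $m+1$. So $L$ vanishes on $(p)\cap\RR[x,y]_{2m+1}$ and descends to $V_{2m+1}$. It is $m$--admissible because $M_{m+1}$ is psd.

(2) Let $L_0$ be integration over a compact interval without zeros of $b$. In an $L_0$--orthonormal basis of $V_m$, every Gram matrix of a sum of squares $\sigma$ has trace $L_0(\sigma)$. Hence the sums of squares of elements of $V_m$ form a closed cone. Separate $f$ from this cone and add a small multiple of $L_0$. This gives a functional $L$ on $V_{2m}$ with $L(f)<0$ and $L(g^2)>0$ for $0\ne g\in V_m$.

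Extend $L$ to $V_{2m+1}$ and pull it back to $\RR[x,y]_{2m+1}$. This defines the blocks $M_m$ and $B$ of
\[
M_{m+1}=\begin{pmatrix}M_m&B\\B^T&C\end{pmatrix}.
\]
The matrix $M_m$ is psd, and its kernel consists of multiples of $p$, which $B^T$ annihilates. So $B=M_mW$ for some $W$. Choose the moments of degree $2m+2$ so that $C$ is a large multiple of a positive definite Hankel matrix. Then $C\succeq W^TM_mW$, so $M_{m+1}$ is psd. It has the column relation $p$ since $L(p^2)=0$, and $L(f)<0$ excludes a $K$--rm.
\end{proof}

\subsection{Univariate truncated moment problem}\label{sub:uni}
We recall the classical quadrature rules attached to a Jacobi matrix; see \cite[Chapter 9]{Sch17}. Let $\Lambda$ be a functional on $\RR[x]_{2N+1}$ that is \textbf{positive definite (pd) on $\RR[x]_N$}, that is, $\Lambda(g^2)>0$ for $0\ne g\in\RR[x]_N$. Let $P_0,\ldots,P_N$ be its orthonormal polynomials. For $\tau\in\RR$ let $J_\tau$ be the tridiagonal matrix $(\Lambda(xP_iP_j))_{i,j=0}^N$ with its last diagonal entry replaced by $\tau$. The formula
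\[
\int g\,d\mu_\tau=\Lambda(1)\,g(J_\tau)_{0,0}\qquad(g\in\RR[x])
\]
defines an $(N+1)$--atomic measure $\mu_\tau$ on the spectrum of $J_\tau$. These measures have the following properties.
\begin{enumerate}
\item[(Q1)] Each $\mu_\tau$ represents $\Lambda$ on $\RR[x]_{2N}$, and different values of $\tau$ give disjoint supports.
\item[(Q2)] For $\tau_0=\Lambda(xP_N^2)$, the Gauss measure $\mu_{\tau_0}$ represents $\Lambda$ on $\RR[x]_{2N+1}$. Its atoms are the zeros of the monic polynomial of degree $N+1$ orthogonal to $\RR[x]_N$.
\item[(Q3)] If $g$ is monic of degree $2N+j$, $j\ge1$, then $\int g\,d\mu_\tau$ is a polynomial in $\tau$ of degree $j$ with positive leading coefficient.
\end{enumerate}
For (Q3), expand $(J_\tau^i)_{0,0}$ as a sum over closed walks. A walk that uses the entry $\tau$ spends at least $2N$ steps going from $0$ to $N$ and back.

For singular functionals we use the following form of a result of \cite{CF91}.

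\begin{lemma}\label{lem:singular}
Let $r\ge1$ and let $\Lambda$ be a functional on $\RR[x]_{2N+r}$ with $\Lambda(g^2)\ge0$ for $g\in\RR[x]_N$. Assume that $\Lambda$ vanishes on $g\,\RR[x]_{N+r}$ whenever $g\in\RR[x]_N$ and $\Lambda(g^2)=0$. Suppose that $\Lambda$ is not pd on $\RR[x]_N$, and let $s$ be a monic polynomial of least degree with $\Lambda(s^2)=0$. Then $\Lambda$ is represented on $\RR[x]_{2N+r}$ by a measure supported on the real zeros of $s$.
\end{lemma}

\begin{proof}
Let $n=\deg s$. By induction, $\Lambda((x^js)^2)=\Lambda(x^{j-1}s\cdot x^{j+1}s)=0$ for $1\le j\le N-n$. So $\Lambda$ vanishes on all multiples of $s$ in $\RR[x]_{2N+r}$. If $n=0$, then $\Lambda=0$. Otherwise $\Lambda$ is pd on $\RR[x]_{n-1}$, and (Q2) gives a measure on the zeros of $s$ that represents $\Lambda$ on $\RR[x]_{n-1}$. Division by $s$ finishes the proof.
\end{proof}

\subsection{An obstruction to being a sum of squares}
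A missing exponent is a familiar reason for a polynomial not to be a sum of squares; see \cite[Section 3]{NZZ26} for its use on monomial curves. We need the following version.

\begin{lemma}\label{lem:gap}
Let $V\subseteq\RR(x)$ be a subspace that contains $u\ne0$ and $xu$, but no element of degree $\deg u-1$. If $f/u^2=x^2-1+O(x^{-1})$ as $x\to\infty$, then $f$ is not a sum of squares of elements of $V$.
\end{lemma}

\begin{proof}
Suppose that $f=\sum s_i^2$ with $s_i\in V$. Leading terms cannot cancel, so $\deg s_i\le\deg u+1$. Choose $w_i\in\RR[x]_1$ with $\deg(s_i-w_iu)<\deg u$. Since $s_i-w_iu\in V$, we have $s_i/u=w_i+O(x^{-2})$. Squaring and adding gives $x^2-1=\sum w_i^2$, which is impossible.
\end{proof}

\section{The TMP on the curves $yb(x)=a(x)$}\label{sec:graph}

In this section we bound the extension number of an arbitrary curve \eqref{eq:curve}.

\begin{theorem}\label{thm:graph}
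Let $p,D,K$ be as in \eqref{eq:curve} and let $\beta=\beta^{(2k)}$ with $k\ge D$. The following are equivalent:
\begin{enumerate}
\item $\beta$ has a $K$--rm.
\item $\beta$ has a $K$--rm with at most $kD+1$ atoms.
\item $M_k$ has the column relation $p$ and a psd extension $M_{k+D-1}$.
\end{enumerate}
In particular, $e(K,2k-1)\le e(K,2k)\le D-1$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item \textbf{Previous bounds on the extensions.} For $b=1$ the bound $D-1$ is that of \cite[Theorem 3.1]{Zal22}. For $p=yx^\ell-1$, \cite[Theorem 4.1]{Zal22} gives $D$. In the language of \cite{CF08,NZZ26}, Theorem \ref{thm:graph} implies that $\{1,p,-p\}$ has property $(S_{k,D-1})$.
\item \textbf{The number of atoms.} Part (2) is a by-product, and we do not claim it as new. See \cite{RT25,BKM26} for bounds of this kind on rational curves. On the two families in \cite{Zal22} the bound is $kD$.
\item \textbf{The method.} We follow the univariate reduction of \cite{Zal22}. The explicit formulas used there are replaced by the surjectivity of a Sylvester map.
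\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Only $(3)\Rightarrow(2)$ needs a proof. For $j\in\ZZ_+$ put $W_j:=b^{-j}\RR[x]_{jD}$. Since $b$, $xb$ and $a$ have degree at most $D$, we have $V_j\subseteq W_j$.

\claim{1} $W_j\subseteq V_{j+D-2}$.

\pfclaim{1}
We show by induction on $j$ that $b^{-j}\RR[x]_{jD+r}\subseteq V_{j+r}$ for all $r\ge D-2$. The case $j=0$ is clear. For $j\ge1$ consider the map
\[
\RR[x]_r\times\RR[x]_{(j-1)D+r+1}\to\RR[x]_{jD+r},\qquad(u,v)\mapsto a^ju+bv.
\]
The polynomials $a^j$ and $b$ are coprime, and $\deg a=D$ or $\deg b=D-1$. So the kernel consists of the pairs $(bw,-a^jw)$ with $\deg w\le r-D+1$. The image therefore has dimension
\[
(r+1)+((j-1)D+r+2)-(r-D+2)=jD+r+1,
\]
and the map is onto. Now $b^{-j}(a^ju+bv)=(a/b)^ju+b^{-(j-1)}v$. The first term lies in $V_{j+r}$. So does the second, by the induction hypothesis for $(j-1,r+1)$.
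\claimqed

Put $m=k+D-2$ and $N=kD$. Lemma \ref{lem:transfer}(1) gives an $m$--admissible functional $L$. By Claim 1,
\[
b^{-k}\RR[x]_N=W_k\subseteq V_m,\qquad b^{-k}\RR[x]_{N+1}\subseteq W_{k+1}\subseteq V_{m+1}.
\]
Hence $\Lambda(F):=L(F/b^{2k})$ is defined on $\RR[x]_{2N+1}$ and is nonnegative on squares.

\claim{2} On $\RR[x]_{2N}$, $\Lambda$ is represented by a measure with at most $N+1$ atoms, none of which is a zero of $b$.

\pfclaim{2}
If $\Lambda$ is pd on $\RR[x]_N$, then by (Q1) all but finitely many $\mu_\tau$ will do. Otherwise, by \eqref{eq:adm}, Lemma \ref{lem:singular} applies with $r=1$. It suffices to show that the polynomial $s$ of that lemma has no real zero in common with $b$. Suppose that $s=(x-\xi)s_1$ and $b=(x-\xi)b_1$. Then $s_1b_1/b^{k+1}\in W_{k+1}\subseteq V_{m+1}$, so \eqref{eq:adm} gives
\[
\Lambda(s_1^2)=L\Big(\frac{s}{b^k}\cdot\frac{s_1b_1}{b^{k+1}}\Big)=0.
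\]
This contradicts the minimality of $\deg s$.
\claimqed

Let $\sum_j\rho_j\delta_{\xi_j}$ be the measure from Claim 2. Since $V_{2k}\subseteq W_{2k}$, the atoms $(\xi_j,a(\xi_j)/b(\xi_j))$ with densities $\rho_jb(\xi_j)^{2k}$ form a $K$--rm for $\beta$.
\end{proof}

\begin{corollary}\label{cor:graph}
Every $f\in\RR[x,y]_{2k}$ that is nonnegative on $K$ can be written as $f=f_1^2+f_2^2+ph$ with $f_1,f_2\in\RR[x,y]_{k+D-2}$ and $h\in\RR[x,y]$.
\end{corollary}

\begin{proof}
The polynomial $b^{2k}f(x,a/b)\in\RR[x]_{2kD}$ is nonnegative, so it is a sum of two squares. Divide by $b^{2k}$ and apply Claim 1 above.
\end{proof}

\section{The TMP on the curves $y=q(x)$}\label{sec:poly}

In this section $K=\{y=q(x)\}$ with $\ell=\deg q\ge3$. After scaling $y$ we may assume that $q=x^\ell+q_{\ell-1}x^{\ell-1}+\cdots+q_0$ is monic. We fix $k\ge\ell$ and put $n=k\ell$.

Division by $q$ shows that $V_m$ has the basis
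\begin{equation}\label{eq:basis}
x^iq^j\qquad(0\le i\le\ell-1,\ j\ge 0,\ i+j\le m),
\end{equation}
whose elements have distinct degrees. In particular,
\begin{gather}
V_d\subseteq\RR q^d+\RR[x]_{(d-1)\ell+1},\label{eq:top}\\
V_{k+\ell-3}\cap\RR[x]_n=\RR q^k+\RR[x]_{n-2},\qquad\RR[x]_{n+\ell-2}\subseteq V_{k+\ell-2}.\label{eq:low}
\end{gather}

\subsection{The optimal size of psd extensions and a Positivstellensatz}
A monic nonnegative polynomial of degree $2n$ can be written as
\begin{equation}\label{eq:factor}
f=\prod_{j=1}^n(x-z_j)(x-\bar z_j),\qquad\eta_j:=\im z_j,\qquad\eta_1\ge\cdots\ge\eta_n\ge0.
\end{equation}
Put $\Delta(f):=\eta_1-\eta_2-\cdots-\eta_n$. This depends continuously on $f$. We call $f$ \textbf{balanced} if $\Delta(f)\le0$. Equivalently, $\eta_1,\ldots,\eta_n$ are the side lengths of a closed, possibly degenerate, polygon. Let $\cP$ be the set of monic nonnegative polynomials of degree $2n$ in $V_{2k}$.

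\begin{theorem}[Even case]\label{thm:even}
Let $K=\{y=q(x)\}$ with $q$ monic of degree $\ell\ge3$, and let $k\ge\ell$.
\begin{enumerate}
\item If every $f\in\cP$ is balanced, then $e(K,2k)=\ell-2$. Otherwise $e(K,2k)=\ell-1$.
\item If $\ell\le6$, or if some line meets $K$ in $\ell$ distinct real points, then $e(K,2k)=\ell-1$.
\item Let $\ell\ge8$ and write $q^k=\sum_ic_ix^{n-i}$. Then $e(K,2k)=\ell-2$ provided that
\begin{equation}\label{eq:hankel}
\big((i+j)!\,c_{i+j}\big)_{i,j=0}^3\succeq0.
\end{equation}
\item Let $\ell\ge8$. If $q-x^\ell\in\RR[x]_{\ell-7}$, then $e(K,2k)=\ell-2$ for every $k\ge\ell$. If $2\ell q_{\ell-2}>(\ell-1)q_{\ell-1}^2$, then $e(K,2k)=\ell-2$ for all large $k$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Odd case]\label{thm:odd}
For every $q$ of degree $\ell\ge3$ and every $k\ge\ell$ we have $e(K,2k-1)\le\ell-2$. Equality holds if $k>\ell$ and $q$ is as in Theorem \ref{thm:even}(2).
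\end{theorem}

\begin{remark}
\begin{enumerate}
\item \textbf{Previous bounds.} In both cases the bound of \cite[Theorems 3.1, 3.2]{Zal22} is $\ell-1$. For even degree on $y=x^3$ it goes back to \cite{Fia11}.
\item \textbf{Idea of the proof.} By \eqref{eq:low}, shortening the extension by one step confines the available squares to a hyperplane of $\RR[x]_n$. Proposition \ref{prop:polygon} shows that the elements of $\cP$ that remain sums of squares are exactly the balanced ones. By \eqref{eq:top}, the first $\ell-1$ coefficients of $f\in\cP$ are those of $q^{2k}$. We show that seven prescribed coefficients can already force $f$ to be balanced.
\end{enumerate}
\end{remark}

\begin{proposition}\label{prop:polygon}
A monic nonnegative polynomial $f$ of degree $2n$ is balanced if and only if
\begin{equation}\label{eq:sos}
f=g^2+s_1^2+\cdots+s_r^2
\end{equation}
for some monic $g\in\RR[x]$ of degree $n$ and some $s_1,\ldots,s_r\in\RR[x]_{n-2}$.
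\end{proposition}

\begin{proof}
Let $f$ be balanced. Choose purely imaginary unit quaternions $u_j$ with $\sum\eta_ju_j=0$. The quaternion polynomial $\prod_j(x-\re z_j-\eta_ju_j)$ has squared norm $f(x)$ for real $x$, and its two leading coefficients are real. Its four components give \eqref{eq:sos}.

Conversely, assume \eqref{eq:sos} and put $\mathbf s=(s_1,\ldots,s_r)$. We may assume that $\eta_1>0$. We first find $\mathbf u\in\RR^r$ with $\|\mathbf u\|\le1$ such that
\[
G:=g+\ii\,\mathbf u\cdot\mathbf s
\]
vanishes at $z_1$, where the dot is the bilinear product. If $g(z_1)=0$, take $\mathbf u=0$. Otherwise write $\mathbf s(z_1)/g(z_1)=\mathbf v+\ii\mathbf w$ with real vectors $\mathbf v,\mathbf w$. The equation $f(z_1)=0$ says that $\mathbf v\cdot\mathbf w=0$ and $\|\mathbf w\|^2=1+\|\mathbf v\|^2$. So $\mathbf u=\mathbf w/\|\mathbf w\|^2$ works.

Put
\begin{equation}\label{eq:E}
E:=(x-z_1)\prod_{j=2}^n(x-\bar z_j).
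\end{equation}
On $\RR$ we have $|G|^2\le f=|E|^2$. Since also $G(z_1)=0$, the rational function $G/E$ has no poles in the closed upper half-plane. It tends to $1$ at infinity, so $|G/E|\le1$ there by the maximum principle. The coefficient of $x^{n-1}$ is $-\sum\re z_j$ in $G$, and $-\sum\re z_j-\ii\Delta(f)$ in $E$. Hence
\[
(G/E)(\ii t)=1+\Delta(f)/t+O(t^{-2})\qquad(t\to+\infty),
\]
which forces $\Delta(f)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
By Theorem \ref{thm:graph}, $e(K,2k)\le\ell-1$. Put $m=k+\ell-3$.

\claim{1} If $\ell\ge4$, then some nonnegative $f\in V_{2k}$ is not a sum of squares of elements of $V_{m-1}$, and $e(K,2k)\ge\ell-2$.

\pfclaim{1}
For a large constant $C$, the polynomial $f=q^{2k-2}(x^2-1)+C\in V_{2k}$ is nonnegative. The basis \eqref{eq:basis} of $V_{m-1}$ contains $u=q^{k-1}$ and $xu$, but not $x^{\ell-1}q^{k-2}$. So $V_{m-1}$ has no element of degree $\deg u-1$, and Lemma \ref{lem:gap} applies. By Lemma \ref{lem:transfer}(2), a psd extension $M_{k+\ell-3}$ does not guarantee a $K$--rm.
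\claimqed

\claim{2} A polynomial $f\in\cP$ is a sum of squares of elements of $V_m$ if and only if it is balanced. If some $f\in\cP$ is not balanced, then $e(K,2k)=\ell-1$.

\pfclaim{2}
If $f$ is such a sum, then by \eqref{eq:low} the polynomials being squared lie in $\RR q^k+\RR[x]_{n-2}$. After an orthogonal transformation only one of them involves $q^k$, and we get \eqref{eq:sos}. Conversely, \eqref{eq:sos} and \eqref{eq:top} give $\deg(g^2-q^{2k})\le2n-2$, so $g\in q^k+\RR[x]_{n-2}\subseteq V_m$. Now apply Proposition \ref{prop:polygon}. The last assertion follows from Lemma \ref{lem:transfer}(2).
\claimqed

\claim{3} If $\ell\ge4$ and every $f\in\cP$ is balanced, then every nonnegative element of $V_{2k}$ is a sum of squares of elements of $V_m$, and $e(K,2k)\le\ell-2$.

\pfclaim{3}
By \eqref{eq:top}, a nonnegative $f\in V_{2k}$ of degree less than $2n$ has degree at most $2n-4$. It is then a sum of squares of elements of $\RR[x]_{n-2}\subseteq V_m$. Together with Claim 2 this proves the first assertion.

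Let $L$ be $m$--admissible. By Lemma \ref{lem:transfer}(1), it suffices to represent $L$ on $V_{2k}$ by a measure on $\RR$. If $L$ is not pd on $\RR[x]_{n-2}$, then \eqref{eq:adm} and \eqref{eq:low} allow us to use Lemma \ref{lem:singular} with $N=n-2$ and $r=\ell$. It represents $L$ on $\RR[x]_{2n+\ell-4}\supseteq V_{2k}$.

Now let $L$ be pd on $\RR[x]_{n-2}$. On $V_{2k}$, let $\ev_\xi$ be evaluation at $\xi\in\RR$ and let $\ev_\infty$ be the coefficient of $x^{2n}$. The functionals $\ev_\xi/(1+q(\xi)^{2k})$ together with $\ev_\infty$ form a compact set, and they all take the value $1$ at $1+q^{2k}$. So they generate a closed convex cone, which is the dual of the cone of nonnegative elements of $V_{2k}$. By the first assertion, $L|_{V_{2k}}$ belongs to it. Thus
\[
L(f)=\int f\,d\mu+\rho\ev_\infty(f)\qquad(f\in V_{2k})
\]
with $\mu$ finitely atomic and $\rho\ge0$. If $\rho=0$, we are done. If $\rho>0$, then $L(f)>0$ for every nonzero nonnegative $f\in V_{2k}$: in degree $2n$ because $\rho>0$, and in lower degree because $L$ is pd on $\RR[x]_{n-2}$. So $L|_{V_{2k}}$ is an interior point of the closure of the convex cone generated by the $\ev_\xi$, $\xi\in\RR$. It therefore lies in that cone.
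\claimqed

\claim{4} If a line meets $K$ in $\ell$ distinct real points, then some $f\in\cP$ is not balanced.

\pfclaim{4}
Let the line be $y=\alpha x+\gamma$, and choose distinct $\gamma_1,\ldots,\gamma_k$ close to $\gamma$. Then $g=\prod_i(q-\alpha x-\gamma_i)\in V_k$ has $n$ simple real zeros $\xi_1,\ldots,\xi_n$. Put $\lambda_1=n$ and $\lambda_2=\cdots=\lambda_n=1$. Choose $h\in\RR[x]_{n-1}\subseteq V_{2k}$ with $h(\xi_j)=\lambda_j^2g'(\xi_j)^2$. The zeros of $g^2+\varepsilon^2h$ are $\xi_j\pm\ii\varepsilon\lambda_j+o(\varepsilon)$. For small $\varepsilon>0$ this polynomial lies in $\cP$ and is not balanced.
\claimqed

\claim{5} If $\ell\le6$, then some $f\in\cP$ is not balanced.

\pfclaim{5}
First let $q=x^\ell$. For $\ell=3$ take $q^{2k-1}(q+x)=x^{2n-2}(x^2+1)$.

For $\ell=4,6$ take $q^{2k-1}(q-\ell x+\ell-1)$, which is nonnegative. Its nonreal zeros are the zeros of $x^2+2x+3$ and of $x^4+2x^3+3x^2+4x+5$, respectively. In the first case there is a single conjugate pair. In the second there are two pairs, and their imaginary parts differ. Indeed, otherwise the quartic would be symmetric about $x=-\frac12$, whereas its derivative there is $2$.

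For $\ell=5$, let $S=\{4i+5j\colon i,j\in\ZZ_+\}$, so that $\ZZ_+\setminus S=\{1,2,3,6,7,11\}$. Consider the six equations
\begin{equation}\label{eq:five}
\re(z_1^r+z_2^r)+\sum_{j=1}^{12}\xi_j^r=0\qquad(r\in\ZZ_+\setminus S)
\end{equation}
with $\xi_j\in\RR$ and $\im z_1,\im z_2>0$. Let the $\xi_j$ be $\pm1,\ldots,\pm6$. We have $\sum_{j=1}^6j^2=91$ and $\sum_{j=1}^6j^6<91^3$. So there is $w=-91+\ii v$, $v>0$, with $\re w^3=-91^3+273v^2=-\sum_{j=1}^6j^6$. Taking $z_1^2=w$ and $z_2=-\bar z_1$ solves \eqref{eq:five}. The Jacobian matrix $(r\xi_j^{r-1})_{r,j}$ has rank $6$, because a nonzero polynomial of degree at most $10$ cannot have $12$ zeros. By the implicit function theorem we can increase $\im z_1$ slightly, keep $z_2$ fixed, and adjust the $\xi_j$ so that \eqref{eq:five} still holds. Put
\[
R(t)=\prod_{j=1}^2(1-z_jt)(1-\bar z_jt)\prod_{j=1}^{12}(1-\xi_jt)^2.
\]
By \eqref{eq:five}, the power series $\log R$ involves only exponents from $S$. Since $S$ is closed under addition, so does $R$. For $4i+5j\le28$ we have $i+j\le7<2k$ and $x^{2n-4i-5j}=x^iq^{2k-i-j}\in V_{2k}$. Hence $x^{2n}R(1/x)\in\cP$. It is not balanced, since $\im z_1>\im z_2$.

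Now let $q$ be arbitrary. Write the example above as $F(x,x^\ell)$ with $F\in\RR[x,y]_{2k}$. After adding a small constant to $F$, it is strictly positive and still not balanced. As $\varepsilon\downarrow0$, the polynomials $F(x,\varepsilon^\ell q(x/\varepsilon))$ are monic of degree $2n$ and tend to $F(x,x^\ell)$. For small $\varepsilon$ they are therefore positive and not balanced. The same then holds for $\varepsilon^{-2n}F(\varepsilon x,\varepsilon^\ell q(x))\in V_{2k}$.
\claimqed

Claims 1--5 prove (1) and (2); for $\ell=3$ only Claims 2 and 5 are needed. Part (3) follows from (1) and the next claim.

\claim{6} If $\ell\ge8$ and \eqref{eq:hankel} holds, then every $f\in\cP$ is balanced.

\pfclaim{6}
The strictly positive elements of $\cP$ form a convex set that is dense in $\cP$. It contains $q^{2k}+1$, which is balanced by Proposition \ref{prop:polygon}. Since $\Delta$ is continuous, it suffices to show that $\Delta$ has no zero on this set. So suppose that $f\in\cP$ is strictly positive and $\Delta(f)=0$.

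Write the polynomial \eqref{eq:E} as $E=g+\ii h$ with $g,h\in\RR[x]$. Then $f=g^2+h^2$ and $g$ is monic of degree $n$. Since $\Delta(f)=0$, we have $\deg h\le n-2$. The polynomial $E$ has one zero above the real axis and $n-1$ below it. So, as $x$ runs from $-\infty$ to $+\infty$, a continuous argument of $E(x)$ goes from $(n-2)\pi$ to $0$. Hence there are real points $\xi_1>\cdots>\xi_{n-3}$ such that this argument equals $j\pi$ at $\xi_j$. Put $P=\prod_{j=1}^{n-3}(x-\xi_j)$. Then $h=\lambda P$ with $\lambda\in\RR[x]_1$. The sign of $g(\xi_j)$ is $(-1)^j$, and that of $P'(\xi_j)$ is $(-1)^{j-1}$. Therefore
\begin{equation}\label{eq:partial}
\frac gP=(\text{a monic cubic})-\sum_{j=1}^{n-3}\frac{\nu_j}{x-\xi_j}\qquad\text{with all }\nu_j>0.
\end{equation}

Expand at infinity
\[
\Psi:=\frac{q^k}P=\sum_{i\ge0}H_ix^{3-i},\qquad\frac{\lambda^2}{2\Psi}=\sum_{i\ge0}w_ix^{-1-i}.
\]
With $c(t)=\sum_ic_it^i$ we have $\sum_iH_it^i=c(t)\prod_{j=1}^{n-3}(1-\xi_jt)^{-1}$. Since $\ell\ge8$, \eqref{eq:top} gives $\deg(f-q^{2k})\le2n-7$. So $(g/P)^2=\Psi^2-\lambda^2+O(x^{-1})$, and taking square roots yields
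\[
\frac gP=\Psi-\frac{\lambda^2}{2\Psi}+O(x^{-4}).
\]
Comparing this with \eqref{eq:partial}, we get
\begin{equation}\label{eq:w}
w_i=H_{4+i}+\sum_{j=1}^{n-3}\nu_j\xi_j^i\qquad(i=0,1,2).
\end{equation}

We estimate $H_4,H_5,H_6$ as in the known probabilistic proof of Hunter's positivity theorem for complete symmetric polynomials; see \cite{Hun77,Bar05}. By \eqref{eq:hankel}, the functional $\Gamma(T^i)=i!\,c_i$ on $\RR[T]_6$ is nonnegative on squares. Let $Z=\sum_j\xi_jZ_j$, where the $Z_j$ are independent standard exponential random variables. Then $\mathbb EZ^i/i!$ is the coefficient of $t^i$ in $\prod_j(1-\xi_jt)^{-1}$, so
\[
i!\,H_i=\mathbb E\,\Gamma\big((T+Z)^i\big)\qquad(0\le i\le6).
\]
Thus the functional $T^i\mapsto i!\,H_i$ is also nonnegative on squares. It follows that $H_4,H_6\ge0$ and $(5!\,H_5)^2\le4!\,6!\,H_4H_6$, that is, $H_5^2\le\frac65H_4H_6$. By \eqref{eq:w} and the Cauchy--Schwarz inequality,
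\begin{equation}\label{eq:convex}
w_0>0,\qquad w_2\ge0,\qquad w_1^2\le\tfrac65w_0w_2.
\end{equation}

Since $w_0>0$, the polynomial $\lambda$ has degree one. Let $\xi_0$ be its zero. Then
\[
\sum_iw_it^i=w_0\,\frac{(1-\xi_0t)^2\prod_{j=1}^{n-3}(1-\xi_jt)}{c(t)}.
\]
Comparing the coefficients of $t^2$ in the logarithms of the two sides gives
\[
\frac{w_1^2-2w_0w_2}{w_0^2}=2\xi_0^2+\sum_{j=1}^{n-3}\xi_j^2+(2c_2-c_1^2).
\]
The last bracket is a principal minor of \eqref{eq:hankel}, and $\xi_1,\ldots,\xi_{n-3}$ are distinct. So the right side is positive, and $w_1^2>2w_0w_2$. This contradicts \eqref{eq:convex}.
\claimqed

It remains to prove (4). If $q-x^\ell\in\RR[x]_{\ell-7}$, then $c_1=\cdots=c_6=0$ and \eqref{eq:hankel} holds. Under the second hypothesis, a translation of $x$ brings $q$ to the form $x^\ell+\sigma x^{\ell-2}+\cdots$ with $\sigma=q_{\ell-2}-\frac{\ell-1}{2\ell}q_{\ell-1}^2>0$. Then $c(t/\sqrt k)\to\exp(\sigma t^2)$ coefficientwise as $k\to\infty$. So the numbers $i!\,c_ik^{-i/2}$ tend to the moments of a nondegenerate Gaussian distribution, and \eqref{eq:hankel} holds for large $k$.
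\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Let $L$ be $(k+\ell-3)$--admissible. We have $V_{2k-1}\subseteq\RR[x]_{2n-3}$. If $L$ is pd on $\RR[x]_{n-2}$, then (Q2) represents it on $\RR[x]_{2n-3}$. Otherwise \eqref{eq:low} and Lemma \ref{lem:singular}, with $N=n-2$ and $r=\ell$, do so. By Lemma \ref{lem:transfer}(1), $e(K,2k-1)\le\ell-2$.

If $k>\ell$ and $q$ is as in Theorem \ref{thm:even}(2), then $e(K,2k-2)=\ell-1$. So there is a psd $M_{k+\ell-3}$ with the column relation $y-q(x)$ for which already the moments of degree at most $2k-2$ have no $K$--rm.
\end{proof}

\begin{corollary}
Let $m$ be the least integer such that every $f\in\RR[x,y]_{2k}$ that is nonnegative on $K$ is, modulo $y-q(x)$, a sum of squares of polynomials of degree at most $m$. Then $m=k+e(K,2k)-1$.
\end{corollary}

\begin{proof}
Combine Corollary \ref{cor:graph} with Claims 1--3 and 5 in the proof of Theorem \ref{thm:even}.
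\end{proof}

\subsection{The number of atoms in a minimal measure}

\begin{theorem}\label{thm:atoms}
Let $K=\{y=q(x)\}$ with $\ell=\deg q\ge3$, let $\lceil d/2\rceil\ge\ell$, and put
\[
s=\begin{cases}d\ell/2,&\text{if }d\ell\text{ is even},\\(d-1)\ell/2+2,&\text{if }d\ell\text{ is odd}.\end{cases}
\]
Every $\beta^{(d)}$ with a $K$--rm has one with at most $s$ atoms. If $q$ is the Chebyshev polynomial $T_\ell$, then some such sequence needs $s$ atoms.
\end{theorem}

\begin{remark}
\textbf{Previous bounds on the number of atoms.} For even $d\ell$ the upper bound is that of \cite{Zal22}, and we add its sharpness. Now let $d=2k-1$ and $\ell$ be odd, so that $s=(k-1)\ell+2$. The general results of \cite{RS18} and \cite{RT25} give $k\ell$ and $k\ell-\frac{\ell-1}2$, while \cite[Theorem 3.2]{Zal22} states $k\ell-\frac{\ell+1}2$. Our value agrees with the last one for $\ell=5$ and is smaller by $\frac{\ell-5}2$ for $\ell\ge7$. For $\ell=3$ it shows that the stated bound $3k-2$ must be replaced by $3k-1$, the number that appears in \cite[Section 3.4]{Zal22}.
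\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:atoms}]
We identify measures on $K$ with measures on $\RR$. For the upper bound let $q$ be monic, and let $\mu$ be a finitely atomic rm with more than $s$ atoms. Apply Subsection \ref{sub:uni} to $\Lambda=\int\cdot\,d\mu$ with $N=s-1$. Since $2N\ge(d-1)\ell+1$, by \eqref{eq:top} and (Q1) it suffices to find $\tau$ with
\[
\varphi(\tau):=\int q^d\,d\mu_\tau=\int q^d\,d\mu.
\]
If $d\ell$ is odd, then by (Q3) the polynomial $\varphi$ has odd degree $\ell-2$, so such a $\tau$ exists. If $d\ell$ is even, then $\varphi$ is quadratic with positive leading coefficient. Let $P$ be the monic polynomial of degree $s$ that vanishes at the atoms of $\mu_{\tau_0}$. Applying (Q2) to $q^d-P^2$ gives $\int q^d\,d\mu-\varphi(\tau_0)=\int P^2\,d\mu\ge0$. So again such a $\tau$ exists.

Now let $q=T_\ell$ and $k=\lceil d/2\rceil$. We use that $T_j(q)=T_{j\ell}$, and that $\RR[x]_{k\ell}\subseteq V_d$ by \eqref{eq:low}.

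If $d\ell$ is even, then $1+T_{d\ell}\in V_d$ is nonnegative and has exactly $s$ real zeros. Put a unit mass at each of them. Any rm of the resulting sequence is supported on these zeros, and by Lagrange interpolation it charges all of them.

If $d\ell$ is odd, put $N=(k-1)\ell=s-2$ and $g=T_N\in V_{k-1}$, with zeros $\xi_1,\ldots,\xi_N$. The polynomials $g^2$, $xg^2$ and $qg^2$ lie in $V_d$, and by \eqref{eq:top},
\[
V_d\subseteq\RR[x]_{2N}\oplus\RR xg^2\oplus\RR qg^2.
\]
Define $L$ by $L(f)=\sum_jf(\xi_j)$ on $\RR[x]_{2N}$, $L(xg^2)=1$ and $L(qg^2)=-1$. Since $xg^2$ and $qg^2$ have odd degree, every nonnegative element of $V_d$ lies in $\RR[x]_{2N}$, and $L$ is nonnegative on it. By duality there are finitely atomic measures $\mu_i$ with $\int f\,d\mu_i\to L(f)$ for all $f\in V_d$. Suppose that they can all be chosen with at most $N+1$ atoms.

Fix disjoint bounded open intervals $I_j\ni\xi_j$ and put $g_j=g/(x-\xi_j)$. We have $\mu_i(\RR)\to N$, $\int g^2\,d\mu_i\to0$ and $\int g_j\,d\mu_i\to g'(\xi_j)\ne0$. Outside $I_j$, $|g_j|$ is bounded by a constant multiple of $|g|$. By the Cauchy--Schwarz inequality, $\mu_i$ therefore has an atom in each $I_j$ for large $i$. So the part of $g^2\mu_i$ outside $\bigcup_jI_j$ has the form $\omega_i\delta_{\zeta_i}$ with $\omega_i\ge0$. The total mass of $g^2\mu_i$ tends to $0$, whence
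\[
\omega_i\to0,\qquad\omega_i\zeta_i\to1,\qquad\omega_iq(\zeta_i)\to-1.
\]
The first two limits force $\zeta_i\to+\infty$, which contradicts the third.
\end{proof}

\section{The TMP on the curves $yq(x)=1$}\label{sec:recip}

On these curves the bound of Theorem \ref{thm:graph} is attained for every $q$.

\begin{theorem}\label{thm:recip}
Let $K=\{yq(x)=1\}$ with $\ell=\deg q\ge2$, and let $k\ge\ell+1$. Then
\[
e(K,2k)=\ell.
\]
Moreover, the degree bound $k+\ell-1$ of Corollary \ref{cor:graph} cannot be lowered, even if more squares are allowed.
\end{theorem}

\begin{proof}
Here $D=\ell+1$, so $e(K,2k)\le\ell$ by Theorem \ref{thm:graph}. Put $m=k+\ell-2$. Division by $q$ shows that $V_m$ is spanned by
\[
x^i\quad(0\le i\le m)\qquad\text{and}\qquad x^iq^{-j}\quad(j\ge1,\ 0\le i\le\ell-1,\ i+j\le m).
\]
These functions have distinct degrees. They include $u=q^{1-k}$ and $xu$, but not $x^{\ell-1}q^{-k}$. So $V_m$ has no element of degree $\deg u-1$.

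Choose $C>\max_{[-1,1]}q^2$. The polynomial $y^{2k-2}(x^2-1+Cy^2)$ has degree $2k$ and is positive on $K$. Its image in $V_{2k}$ is $u^2(x^2-1+Cq^{-2})$, which by Lemma \ref{lem:gap} is not a sum of squares of elements of $V_m$. This proves the last assertion. By Lemma \ref{lem:transfer}(2), it also shows that a psd extension $M_{k+\ell-1}$ does not guarantee a $K$--rm.
\end{proof}

\begin{remark}
Theorem \ref{thm:even}(1) characterizes $e(K,2k)$ on every curve $y=q(x)$ with $\deg q\ge3$, but we have evaluated the criterion only in the cases (2)--(4). Among the curves $y=x^\ell$, only $y=x^7$ remains. There the coefficient of $x^{2n-6}$ in $f\in\cP$ is free, and it enters \eqref{eq:w} for $i=2$. So the proof of Claim 6 does not apply.
\end{remark}

\end{document}
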